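\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{constr}[thm]{Construction}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cex}{C_{\mathrm{ex}}}
\newcommand{\Bcl}{B_{\mathrm{cl}}}

\begin{document}

\title{The Storage vs Repair-Bandwidth Trade-off for Clustered Storage Systems with Limited Intra-Cluster Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study generalized regenerating codes, in which a file is spread over $n$ clusters of $m$ nodes and can be read from any $k$ clusters. A failed node is rebuilt from $\ell$ nodes of its own cluster and from $d$ remote clusters. Prakash, Abdrashitov and M\'edard found the functional-repair capacity $B^*$ of this system when traffic inside the remote clusters is free, the local helpers send enough data, and the number of repairs is bounded in advance. We remove all three hypotheses. We give an explicit formula for the capacity for every choice of the storage, inter-cluster and intra-cluster parameters, and attain it over a fixed finite field for an unlimited number of repairs. The formula determines the intra-cluster bandwidths at which $B^*$ is attained, and shows that the bounds of Prakash \emph{et al.} can be met simultaneously. Under exact repair at the minimum-bandwidth point, we show that their bound for the remote helper nodes is attained, whereas every local helper must send its entire content. Finally, for $d\le k$, we determine the whole exact-repair trade-off between storage and inter-cluster bandwidth, with a converse that covers nonlinear codes.
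\end{abstract}

\section{Introduction}

We consider the problem of storing a file in a network of clusters, such as data centers, when every link used during a repair has limited capacity. A repair creates three kinds of traffic: between clusters, inside the cluster of the failed node, and inside each remote cluster that prepares helper data. A designer needs to know how large a file can be stored within a budget for each of the three.

Prakash, Abdrashitov and M\'edard \cite{PAM} introduced this setting as an extension of regenerating codes \cite{dimakis}. Their main theorem \cite[Theorem IV.1]{PAM} bounds the file size by
\begin{equation}\label{eq:Bstar}
B^* = \ell k\alpha+(m-\ell)\sum_{i=0}^{k-1}\min\{\alpha,(d-i)^+\beta\},
\end{equation}
where $\alpha$ is the node size, $\beta$ is the download from each remote cluster, and $a^+=\max(a,0)$. They show that $B^*$ is attained when intra-cluster traffic is free and the number of repairs has a known bound. They also find necessary conditions on the intra-cluster parameters, one at a time, for $B^*$ to remain attainable. Two questions are left open in \cite{PAM}: whether these conditions can be met simultaneously, and whether they can be met under exact repair at the minimum-bandwidth point. In this work we compute the capacity for all values of all the parameters, and answer both questions.

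We first fix the model, then discuss earlier work, state the results and give an example.

\subsection{System Model}

The parameters are integers with $1\le k\le n$, $0\le d\le n-1$, $0\le \ell\le m-1$, $1\le\ell'\le m$ and $\alpha,\beta,\gamma,\gamma'\ge0$. The file is uniform on $\Fq^B$, and entropies are taken to base $q$. There are $n$ clusters of $m$ nodes, and a node stores $\alpha$ symbols. The contents of any $k$ clusters must determine the file.

A \emph{repair request} names a failed node, a set $\cL$ of $\ell$ other nodes of its cluster, a set $\cH$ of $d$ other clusters, and a set $\cL_j$ of $\ell'$ nodes in each cluster $j\in\cH$. Each node of $\cL$ sends at most $\gamma$ symbols to the replacement node. Each node of $\cL_j$ sends at most $\gamma'$ symbols to a compute unit in cluster $j$. This unit forms at most $\beta$ symbols from what it has received, and sends them to the replacement node. All the maps involved may be nonlinear. They may depend on the requests made so far, which are known to all parties.

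A \emph{functional-repair} code keeps the file recoverable after every finite sequence of requests. The \emph{capacity} $C$ is the largest $B$ for which such a code exists over some finite field. An \emph{exact-repair} code must also restore the lost content. We let $\Cex$ be the supremum of $B/t$ over all integers $t\ge1$ and all exact-repair codes with budgets $(t\alpha,t\beta,t\gamma,t\gamma')$.

This is the model of \cite{PAM}, except that we allow dependence among the nodes of a cluster. Small budgets can force such dependence; the remark after Theorem \ref{thm:simple} shows that our codes avoid it when $\ell'=m$ and $\alpha\le d\min\{\beta,m\gamma'\}$. Throughout, $[a]=\{1,\dots,a\}$ and
\begin{gather*}
r=m-\ell,\qquad N=d+1,\qquad \kappa=\min\{k,N\},\qquad b=\min\{\beta,\ell'\gamma'\},\\
h(x)=\gamma(\ell-x)^+,\qquad g(x)=\min\{\beta,\gamma'(\ell'-x)^+\}.
\end{gather*}
For $d\ge k$, the minimum-storage (MSR) point is $\alpha=(d-k+1)\beta$. The minimum-bandwidth (MBR) point is $\alpha=d\beta$. A \emph{classical} code is one with $m=1$ and no intra-cluster constraint.

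\subsection{Related Work}

\subsubsection{Clustered Storage}
Put $\delta=\alpha-(d-k+1)^+\beta$. It is shown in \cite[Section VI]{PAM} that, when the remote clusters are unconstrained, $B^*$ requires $\gamma\ge\delta$, and that this suffices for a bounded number of repairs. For $d\ge k$ and $\alpha\ge(d-k+2)\beta$, it is also shown there that $B^*$ requires $\ell'=m$ and $\gamma'\ge\beta/r$. Sufficiency of the last bound is supported there by simulation only. The model was later extended to multiple failures \cite{APM}, without intra-cluster constraints, and to unequal inter-cluster bandwidths \cite{gu}. In the models of \cite{sohn,chenbarg} the data collector reads individual nodes, which gives a different problem. We know of no earlier formula for the capacity once the intra-cluster budgets push it below $B^*$.

\subsubsection{Functional Repair over a Fixed Field}
Cut-set bounds for storage go back to \cite{dimakis}, and writing them as minima over failure orders is standard; see for example \cite{benerjee}. Wu \cite{wu} showed that classical codes survive unlimited repairs over a fixed field, by maintaining a finite list of rank conditions. Related results hold for cooperative repair \cite{shumhu} and access-optimal repair \cite{gaoshum}. The authors of \cite{PAM} use Wu's codes for $\ell=m-1$. We follow Wu's idea with a different list of conditions, and choose coding vectors one at a time as in \cite{jaggi}.

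\subsubsection{Exact Repair}
Linear classical codes are known at the MBR point \cite{pm}, at the MSR point \cite{yebarg}, and along the whole trade-off for $d=k$ \cite{det}. Tian \cite{tian} recently proved that the codes of \cite{det} are optimal among all codes. The proof combines an ordered repair bound of Duursma \cite{duursma} with conditional copies of the node contents. Section \ref{sec:exact} builds directly on that proof. Our exact-repair code starts from \cite[Construction V.2]{PAM}, and adds an indexing of symbols with one digit per cluster, of the kind used in \cite{yebarg}. Our MBR converse uses tightness of the cut-set bound in the manner of \cite{rbt}.

\subsection{Our Results}

\subsubsection{Capacity for All Parameters}
For integers $0\le z\le s\le p$ with $k\le p\le n$, define
\begin{align}
K(z,s,p)={}& z\ell'\alpha+\sum_{x=0}^{\ell'-1}\sum_{i=1}^{s-z}\min\Big\{\alpha,\ h(x)+(N-s)^+b+\gamma'\big[(s-z-1)(\ell'-x)-(i-1)\big]\Big\}\nonumber\\
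&+\sum_{i=s+1}^{p}\sum_{x=0}^{\ell'-1}\min\{\alpha,\ h(x)+(N-i)^+b\}
+k\sum_{x=\ell'}^{m-1}\min\{\alpha,\ h(x)+(N-p)^+b\}.\label{eq:K}
\end{align}
We prove that
\begin{equation}\label{eq:main}
C=\min_{z,s,p}K(z,s,p).
\end{equation}
Linear codes attain this value for unlimited repairs over every field with $q\ge2^{n(2m+1)}$ (Theorem \ref{thm:main}). For $\gamma=\gamma'=\alpha$ and $\ell'=m$, the formula reduces to \eqref{eq:Bstar}.

\subsubsection{Intra-Cluster Bandwidth Needed for $B^*$}
Let $k\ge2$, $d\ge1$ and $\beta,\delta>0$, and put
\begin{equation}\label{eq:gprime}
\gamma'_*=\begin{cases}\max\{\beta/m,\ \min\{\beta,\delta\}/r\}, & d\ge k,\\ \min\{\beta,\delta\}/r, & d<k.\end{cases}
\end{equation}
Then $C=B^*$ if and only if $\ell'=m$, $\gamma'\ge\gamma'_*$ and, when $\ell\ge1$, $\gamma\ge\delta$ (Theorem \ref{thm:region}). Thus the bounds of \cite{PAM} are simultaneously tight. The result also covers $d<k$ and the segment next to the MSR point, where \cite{PAM} has no bound on $\gamma'$.

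\subsubsection{Exact Repair at the MBR Point}
For $k\ge2$, exact repair attains $B^*$ at the MBR point if and only if $\ell'=m$, $\gamma'\ge\beta/r$ and, when $\ell\ge1$, $\gamma\ge\alpha$ (Corollary \ref{cor:exactpoints}). So exactness costs nothing in the remote clusters. In the host cluster, for $d\ge k$, it raises the download per helper from $(k-1)\beta$ to $d\beta$.

\subsubsection{The Exact-Repair Trade-off for $d\le k$}
If $1\le d\le k$, $\ell'=m$, $\gamma=\alpha$ and $\gamma'\ge\beta/r$, then $\Cex=\ell k\alpha+r\Bcl(\alpha,\beta)$ (Theorem \ref{thm:exact}), where
\begin{equation}\label{eq:Bcl}
\Bcl(\alpha,\beta)=\min\Big\{d\alpha,\ \min_{1\le t\le d}\frac{(d+1)\,[\,t(t-1)\alpha+d\beta\,]}{t(t+1)}\Big\}.
\end{equation}
The case $m=1$ is the theorem of \cite{tian}.

\subsection{An Example}

Take $n=3$, $k=d=2$, $m=\ell'=3$, $\ell=2$, $\alpha=6$ and $\beta=3$, so that $B^*=33$. Limit the intra-cluster links to $\gamma=2$ and $\gamma'=1$. Replace all the nodes of cluster 1 and then all those of cluster 2, and count the information that each new node adds to the earlier ones. This gives $B\le 18+6+5+3=32$.

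It is better to alternate between the two clusters. The first four new nodes add at most $24$ symbols. The fifth adds at most $4$, because only one node of cluster 2 is still unknown. The sixth adds at most $3$. Hence $B\le31$, and \eqref{eq:main} shows that $C=K(0,2,2)=31$. This is the reason for the alternating block in \eqref{eq:K}.

Now take $\ell=0$ and $\ell'=\alpha=\beta=\gamma'=1$, with the same $n,k,d,m$. Then $K(z,s,2)=6$ for all $z,s$, but $C=K(0,0,3)=2$. Here the best cut passes through a cluster that the data collector never contacts. This is the reason for allowing $p>k$.

Section \ref{sec:path} bounds the file size by the cost of a shortest lattice path, and Section \ref{sec:general} finds that path. The codes appear in Section \ref{sec:codes}. Section \ref{sec:intra} treats the intra-cluster bandwidth of optimal codes, Section \ref{sec:exact} treats the exact-repair trade-off, and Section \ref{sec:con} concludes.

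\section{Lattice Path Model}\label{sec:path}

In this section we replace information flow graphs, whose size grows with the number of repairs, by one finite lattice. A \emph{state} is a vector $\mathbf{x}\in\{0,\dots,m\}^n$. For a set $A$ of nodes, $\mathbf{x}(A)$ is the state that counts the nodes of $A$ in each cluster. If $x_i<m$, the \emph{step} from $\mathbf{x}$ to $\mathbf{x}+\mathbf{e}_i$ costs
\begin{equation}\label{eq:cost}
c_i(\mathbf{x})=\min\Big\{\alpha,\ h(x_i)+\min_{\cH\subseteq[n]\setminus\{i\},\,|\cH|=d}\ \sum_{j\in\cH}g(x_j)\Big\}.
\end{equation}
A \emph{path} is a sequence of steps starting at $\mathbf{0}$, and its cost is the sum of their costs. It is \emph{complete} if at least $k$ coordinates end at $m$. Let $D$ be the least cost of a complete path. Let $D(\mathbf{x})$ be the least cost of a path that ends at some state $\mathbf{y}\ge\mathbf{x}$.

\begin{lem}\label{lem:D}
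The function $D(\mathbf{x})$ is nondecreasing and at most $\alpha\sum_i x_i$. If $x_i<m$, then $D(\mathbf{x}+\mathbf{e}_i)\le D(\mathbf{x})+c_i(\mathbf{x})$.
\end{lem}
\begin{proof}
The first two claims are immediate. Take a path of cost $D(\mathbf{x})$ that ends at $\mathbf{y}\ge\mathbf{x}$. If $y_i>x_i$, then $\mathbf{y}\ge\mathbf{x}+\mathbf{e}_i$ already. Otherwise append a step in coordinate $i$. It costs $c_i(\mathbf{y})\le c_i(\mathbf{x})$, since $g$ and $h$ are nonincreasing.
\end{proof}

\begin{lem}\label{lem:cut}
Every functional-repair code has $B\le D$.
\end{lem}
\begin{proof}
We follow a complete path while marking nodes, so that $x_j$ nodes of cluster $j$ are marked when the path is at $\mathbf{x}$. For a step in coordinate $i$, fail an unmarked node of cluster $i$. Take $\cH$ to be a minimizer in \eqref{eq:cost}, and put as many marked nodes as possible in $\cL$ and in each $\cL_j$.

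Given the marked nodes, the local messages have entropy at most $h(x_i)$, and the message of cluster $j$ has entropy at most $g(x_j)$. So the replacement node has conditional entropy at most $c_i(\mathbf{x})$. Mark it. Marked nodes do not fail later, and at the end they determine the file. The chain rule gives the claim.
\end{proof}

\section{File Size Bound for General Parameters}\label{sec:general}

In this section we evaluate $D$, and so obtain the main result.

\begin{thm}\label{thm:main}
For all parameters, $C=\min K(z,s,p)$, where the minimum is over $0\le z\le s\le p$ and $k\le p\le n$. Over every field with $q\ge 2^{n(2m+1)}$, a linear code attains this file size and tolerates an unlimited number of repairs.
\end{thm}

Lemma \ref{lem:cut} gives $C\le D$, and Theorem \ref{thm:func} below constructs a code with $B=D$. It remains to show that $D=\min K(z,s,p)$.

\subsection{The Candidate Paths}\label{sec:cand}

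Given $(z,s,p)$, consider the path with the following four stages.
\begin{enumerate}
\item Raise coordinates $1,\dots,z$ to $\ell'$, one after another.
\item Raise coordinates $z+1,\dots,s$ to $\ell'$ in round-robin order, one unit at a time.
\item Raise coordinates $s+1,\dots,p$ to $\ell'$, one after another.
\item Raise coordinates $1,\dots,k$ from $\ell'$ to $m$.
\end{enumerate}
At each step let $\cH$ contain as many as possible of the clusters involved so far, where all of $[s]$ counts as involved in the second stage. An untouched cluster contributes $g(0)=b$, and a cluster at level $\ell'$ or above contributes $0$. Suppose the $i$-th coordinate of the second stage moves up from $x$. Then the other coordinates of that stage are at total distance $(s-z-1)(\ell'-x)-(i-1)$ from $\ell'$, and contribute at most $\gamma'$ times this distance. So the four stages cost at most the four terms of \eqref{eq:K}, and $D\le K(z,s,p)$.

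\subsection{Optimality of the Candidate Paths}

We first reduce to $N$ clusters. A \emph{reduced path} is a path in $\{0,\dots,m\}^N$ in which a step in coordinate $i$ costs $\min\{\alpha,h(x_i)+\sum_{j\ne i}g(x_j)\}$. It is complete if at least $\kappa$ coordinates end at $m$. Let $D_0$ be the least cost of a complete reduced path, and put $\Theta=\sum_{x=0}^{m-1}\min\{\alpha,h(x)\}$.

\begin{lem}\label{lem:reduce}
$D\ge D_0+(k-\kappa)\Theta$.
\end{lem}
\begin{proof}
The cost \eqref{eq:cost} depends only on $x_i$ and on the multiset of the other entries. Sorting every state of a path therefore gives a path with the same step costs. So we may assume that $x_1\ge\dots\ge x_n$ throughout, and that the first $k$ coordinates end at $m$. For $i\le N$, the set $\cH=[N]\setminus\{i\}$ is then a minimizer in \eqref{eq:cost}. Hence the steps in the first $N$ coordinates form a complete reduced path with unchanged costs. Each coordinate $i$ with $N<i\le k$ costs at least $\Theta$.
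\end{proof}

Among the complete reduced paths of cost $D_0$, fix one with the fewest steps. Let $p$ be the number of coordinates that it moves, so that $\kappa\le p\le N$.

\begin{lem}\label{lem:round}
Every coordinate of this path ends at $0$ or at a value at least $\ell'$. If $\ell'=m$, then $p=\kappa$.
\end{lem}
\begin{proof}
Suppose coordinate $j$ ends at $y$ with $0<y<\ell'$, and put $\theta=y/\ell'$. We build a random complete path. With probability $1-\theta$, delete all steps in coordinate $j$. With probability $\theta$, draw $\xi$ uniformly from $[0,1)$ and put $\sigma(x)=\lfloor x/\theta+\xi\rfloor$. Then replace each step $x\to x+1$ in coordinate $j$ by the consecutive steps from $\sigma(x)$ to $\sigma(x+1)$. Note that $\sigma(0)=0$, $\sigma(y)=\ell'$, $\sigma(x)\ge x$ and $\mathbb{E}\,\sigma(x)=x/\theta$.

A step in coordinate $j$ is replaced on average by $\theta\cdot(1/\theta)=1$ step. Each replacement costs no more than the original, because $h$ is nonincreasing. Next consider a step in another coordinate, made when $x_j=x$. Its cost is a concave function of $x_j$ on the interval $[0,\ell']$. In the new path, $x_j$ at that step is a random point of $[0,\ell']$ with mean $x$. By Jensen's inequality, the expected cost of the step does not increase.

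So the random path has expected cost at most $D_0$. Every outcome is complete, so every outcome of positive probability costs exactly $D_0$. The outcome with coordinate $j$ deleted has fewer steps, which is a contradiction.

Finally, a path with the fewest steps stops as soon as $\kappa$ coordinates equal $m$. If $\ell'=m$, the other coordinates are then $0$.
\end{proof}

Next we remove the order of the steps from the problem. For $\mathbf{u}\in\{0,\dots,\ell'\}^p$ define
\begin{gather*}
\Phi_p(\mathbf{u})=\sum_{i=1}^p\varphi_p(u_i)+\sum_{i<j}\pi(u_i,u_j),\qquad\text{where}\\
\varphi_p(u)=(\ell'-u)\alpha+\sum_{v=1}^{u}\big[h(\ell'-v)+(N-p)b\big],\qquad
\pi(u,v)=\min\{bu,\,bv,\,\gamma'uv\}.
\end{gather*}

\begin{lem}\label{lem:potential}
$D_0\ge\min_{\mathbf{u}}\Phi_p(\mathbf{u})+\kappa\sum_{x=\ell'}^{m-1}\min\{\alpha,h(x)+(N-p)b\}$.
\end{lem}
\begin{proof}
The $N-p$ unmoved coordinates contribute $(N-p)b$ to the sum in every step cost. Hence the steps that start at a value $x\ge\ell'$ cost in total at least the second term. Delete these steps. The other costs do not change, because $g(x)=0$ for $x\ge\ell'$. By Lemma \ref{lem:round}, what remains is a path that raises $p$ coordinates from $0$ to $\ell'$.

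Call a step \emph{light} if it costs less than $\alpha$, and let $u_i$ be the number of light steps in coordinate $i$. The other steps cost $\sum_i(\ell'-u_i)\alpha$. Just before a light step in coordinate $i$, let $v_j$ be the number of light steps still to be made in coordinate $j$. Then $x_j\le\ell'-v_j$ for all $j$, so the step costs at least
\[
h(\ell'-v_i)+(N-p)b+\sum_{j\in[p]\setminus\{i\}}\min\{b,\gamma'v_j\}.
\]
Since $\pi(u,v)=\min\{u\min\{b,\gamma'v\},\,bv\}$, we have
\[
\min\{b,\gamma'v_j\}\ge\pi(v_i,v_j)-\pi(v_i-1,v_j).
\]
On summing over the light steps, these differences telescope to $\sum_{i<j}\pi(u_i,u_j)$. The remaining path therefore costs at least $\Phi_p(\mathbf{u})$.
\end{proof}

Call an entry $u_i$ \emph{small} if $u_i>0$ and $\gamma'u_i<b$. The value $\ell'$ is never small.

\begin{lem}\label{lem:balance}
The function $\Phi_p$ has a minimizer in which any two small entries differ by at most one. If $\gamma'\ge\min\{\gamma,\beta\}$, it has a minimizer with at most one small entry.
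\end{lem}
\begin{proof}
Take a minimizer $\mathbf{u}$ with the fewest small entries. If $\gamma'\ge\beta$, no entry is small and we are done. Let $S=\{i:\gamma'u_i<b\}$. Freeze the entries outside $S$, and let those in $S$ range over $\{0,\dots,\ell'\}$.

Define $\Phi'$ from $\Phi_p$ as follows. Replace $\pi(u_i,u_j)$ by $\gamma'u_iu_j$ when $i,j\in S$, and by $bu_i$ when $i\in S$ and $j\notin S$. Then $\Phi'\ge\Phi_p$, with equality at $\mathbf{u}$. So $\mathbf{u}$ minimizes $\Phi'$, and every minimizer of $\Phi'$ minimizes $\Phi_p$. With $\mu=\ell'-\ell$ and constants $w_0,w_1$,
\[
\Phi'=w_0+w_1\sum_{i\in S}u_i+\sum_{i\in S}\eta(u_i)+\gamma'\sum_{i<j,\ i,j\in S}u_iu_j,
\qquad \eta(u)=\gamma\sum_{v=1}^u(v-\mu)^+ .
\]
Every second difference of $\eta$ is $0$ or $\gamma$.

Suppose $\gamma\le\gamma'$, and that $u_i$ and $u_j$ are both small. Along the line $(u_i-t,u_j+t)$, the second differences of $\Phi'$ are at most $2\gamma-2\gamma'\le0$. A concave function with an interior minimum is constant. So we can move along the line until one of the two entries is $0$ or $\ell'$. This lowers the number of small entries, a contradiction.

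Suppose $\gamma>\gamma'$. The function $\Phi'$ is affine in $u_i$ for $0\le u_i\le\mu$. A small entry below $\mu$ could therefore be set to $0$ at no cost, so all small entries are at least $\mu$. If two of them satisfy $u_j\ge u_i+2$, replace them by $u_i+1$ and $u_j-1$. This changes $\Phi'$ by $(\gamma'-\gamma)(u_j-u_i-1)<0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the minimizer from Lemma \ref{lem:balance}, sorted so that $u_1\le\dots\le u_p$. Let $s$ be the number of entries with $\gamma'u_i<b$, and let $z$ be the number of zeros among them. For $i<j$ we have $\pi(u_i,u_j)=u_i\min\{b,\gamma'u_j\}$. Hence
\begin{align}
\Phi_p(\mathbf{u})=z\ell'\alpha&+\Big[\sum_{i=z+1}^s\big(\varphi_p(u_i)+(p-s)bu_i\big)+\gamma'\!\!\sum_{z<i<j\le s}\!\!u_iu_j\Big]\nonumber\\
&+\sum_{i=s+1}^p\big(\varphi_p(u_i)+(p-i)bu_i\big).\label{eq:split}
\end{align}
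The $i$-th term of the last sum has one summand for each $x\in\{0,\dots,\ell'-1\}$, equal to either $\alpha$ or $h(x)+(N-i)b$. So it is at least $\sum_{x=0}^{\ell'-1}\min\{\alpha,h(x)+(N-i)b\}$.

Now consider the bracket. The small entries are sorted and differ by at most one. So the second stage of the candidate path passes through $(\ell'-u_{z+1},\dots,\ell'-u_s)$. Charge $\alpha$ to each step of that stage before this state. Charge each later step the second argument of its minimum in \eqref{eq:K}. The $\gamma'$ part of such a charge is the decrease in
\[
\gamma'\sum_{z<i<j\le s}(\ell'-x_i)(\ell'-x_j)
\]
caused by the step. The charges therefore add up to the bracket in \eqref{eq:split}. So the bracket is at least the second term of \eqref{eq:K}.

If $k\le N$, Lemmas \ref{lem:reduce} and \ref{lem:potential} now give $D\ge K(z,s,p)$. If $k>N$, then $p=\kappa=N$. In that case $(k-N)\Theta$ supplies the terms of \eqref{eq:K} for clusters $N+1,\dots,k$, and $D\ge K(z,s,k)$. Together with Section \ref{sec:cand}, this proves that $D=\min K$.
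\end{proof}

When $\ell'=m$, the proof gives $D\ge(k-\kappa)\Theta+\min\Phi_\kappa\ge K(z,s,k)\ge D$. Thus
\begin{equation}\label{eq:full}
C=(k-\kappa)\Theta+\min_{\mathbf{u}}\Phi_\kappa(\mathbf{u})\qquad\text{if }\ell'=m.
\end{equation}

\begin{cor}\label{cor:two}
If $\gamma'\ge\min\{\gamma,\beta\}$, then $C=\min\{K(0,0,k),\,K(0,0,\max\{k,N\})\}$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:balance}, the proof above gives a minimizing triple with $s\le z+1$ and $p\le\max\{k,N\}$. For such a triple, $K(z,s,p)\ge K(0,0,p)$ term by term. For $k\le p\le N$, the function $K(0,0,p)$ is concave in $p$, so its minimum is at an endpoint.
\end{proof}

\section{Code Constructions}\label{sec:codes}

We give two constructions. The first attains the capacity under functional repair. The second is an exact-repair code that uses little bandwidth inside the remote clusters.

\subsection{A Functional Repair Code for an Unlimited Number of Repairs}

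We identify a linear node content or message with the subspace of $\Fq^B$ spanned by its coding vectors.

\begin{lem}\label{lem:generic}
Let $W$ be a subspace of $\Fq^B$, let $t\ge0$ be an integer, and let $\mathcal{U}$ be a family of at most $q$ subspaces. There is a subspace $T\subseteq W$ of dimension at most $t$ such that
\begin{equation}\label{eq:generic}
\dim(U+T)=\min\{\dim U+t,\ \dim(U+W)\}\qquad\text{for all }U\in\mathcal{U}.
\end{equation}
\end{lem}
\begin{proof}
Choose $t$ vectors of $W$ one at a time. Let $T'$ be the span of those chosen so far. Take the next vector outside every $U+T'$ that does not contain $W$. This is possible because $W$ is not a union of $q$ or fewer proper subspaces.
\end{proof}

\begin{constr}\label{con:func}
Let $B=D$ and $q\ge2^{n(2m+1)}$. Every subspace below is chosen by Lemma \ref{lem:generic}. The family $\mathcal{U}$ consists of all sums of current node contents and of messages already chosen in the current repair.

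Choose the initial contents $W_u$ one at a time in $\Fq^B$, with $t=\alpha$. On a request to repair node $f$, discard $W_f$ and choose, in this order:
\begin{enumerate}
\item $T_u\subseteq W_u$ for each helper node $u$, with $t=\gamma$ if $u\in\cL$ and $t=\gamma'$ if $u\in\cL_j$;
\item $Z_j\subseteq\sum_{u\in\cL_j}T_u$ for each $j\in\cH$, with $t=\beta$;
\item the new content $W_f\subseteq\sum_{u\in\cL}T_u+\sum_{j\in\cH}Z_j$, with $t=\alpha$.
\end{enumerate}
\end{constr}

At most $nm+\ell+d\ell'+d\le n(2m+1)$ subspaces are present at any time, so $|\mathcal{U}|\le q$. The rule uses only the current coding vectors and the current request.

\begin{thm}\label{thm:func}
In Construction \ref{con:func}, after any number of repairs, every set $A$ of nodes satisfies
\begin{equation}\label{eq:inv}
\dim W(A)\ge\min\{B,D(\mathbf{x}(A))\},\qquad\text{where } W(A)=\sum_{u\in A}W_u .
\end{equation}
In particular, any $k$ clusters determine the file.
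\end{thm}
\begin{proof}
Initially $\dim W(A)=\min\{B,\alpha|A|\}$, so \eqref{eq:inv} follows from Lemma \ref{lem:D}. Suppose that \eqref{eq:inv} holds before a repair of node $f$ in cluster $i$. Only the sets $A=A'\cup\{f\}$ with $f\notin A'$ need to be checked.

Apply \eqref{eq:generic} to the new subspaces in the reverse order of their choice. Each application either removes a subspace at the price $t$, or replaces it by the space from which it was chosen. This shows that $\dim W(A)$ equals either $\dim W(A')+\alpha$ or
\[
\dim W(A'\cup E)+\gamma|\cL\setminus E|+\beta|\cH\setminus J|+\gamma'\sum_{j\in J}|\cL_j\setminus E|,
\]
for some $J\subseteq\cH$ and some set $E$ of helper nodes. In the first case put $E=\emptyset$.

Let $\mathbf{y}=\mathbf{x}(A'\cup E)$. Since $f\notin A'\cup E$, we have $y_i<m$ and $\mathbf{y}+\mathbf{e}_i\ge\mathbf{x}(A)$. Also $|\cL\setminus E|\ge(\ell-y_i)^+$ and $|\cL_j\setminus E|\ge(\ell'-y_j)^+$. In both cases, the induction hypothesis and Lemma \ref{lem:D} give
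\[
\dim W(A)\ge\min\{B,D(\mathbf{y})\}+c_i(\mathbf{y})\ge\min\{B,D(\mathbf{y}+\mathbf{e}_i)\}\ge\min\{B,D(\mathbf{x}(A))\}.
\]
Finally, if $A$ consists of $k$ clusters, then $D(\mathbf{x}(A))\ge D=B$.
\end{proof}

\subsection{An Exact Repair Code}

Let $d\ge1$ and $q\ge\max\{n,m\}$. Let $\mathcal{C}_0$ be a linear classical exact-repair code on $n$ nodes, with node size $\alpha_0$ and file size $B_0$. We require that any $\min\{k,d\}$ nodes determine its file, and that any $d$ helpers can repair a node by sending $\beta_0$ symbols each. As in \cite{PAM}, we use $\mathcal{C}_0$ to protect $r$ linear combinations of the nodes of each cluster. The new point is that each cluster combines the codewords along a different digit of their index.

\begin{constr}\label{con:exact}
Let $P$ be an $r\times m$ Vandermonde matrix, so that any $r$ of its columns are independent. Take $r^n$ codewords $(w_1(\sigma),\dots,w_n(\sigma))$ of $\mathcal{C}_0$, indexed by $\sigma\in[r]^n$ and carrying independent data.

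Node $x$ of cluster $i$ stores vectors $Y_{i,x}(\sigma)\in\Fq^{\alpha_0}$ that do not depend on the digit $\sigma_i$. Its size is thus $\alpha=r^{n-1}\alpha_0$. For each $x\le\ell$, the nodes $Y_{1,x},\dots,Y_{n,x}$ hold a codeword of an $[n,k]$ MDS code over $\Fq^\alpha$, carrying further independent data. The other $r$ nodes of cluster $i$ are determined by
\begin{equation}\label{eq:syn}
\sum_{x=1}^mP_{\sigma_i,x}\,Y_{i,x}(\sigma)=w_i(\sigma)\qquad\text{for all }\sigma\in[r]^n .
\end{equation}
\end{constr}

\begin{thm}\label{thm:lift}
Construction \ref{con:exact} is an exact-repair code with
\[
\alpha=r^{n-1}\alpha_0,\quad\beta=r^{n-1}\beta_0,\quad\gamma=\alpha,\quad\ell'=m,\quad\gamma'=\beta/r,\quad B=\ell k\alpha+r\alpha B_0/\alpha_0 .
\]
\end{thm}
\begin{proof}
Any $k$ clusters decode the $\ell$ MDS codewords. By \eqref{eq:syn}, they also decode the $r^n$ codewords of $\mathcal{C}_0$. This gives the stated file size.

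Suppose node $f$ of cluster $i$ fails. Choose $v\in\Fq^r$ such that $(vP)_f=1$ and $(vP)_x=0$ at the $r-1$ positions outside $\cL\cup\{f\}$. For an array $y$ indexed by $[r]^n$, put
\[
(Vy)(\sigma)=\sum_{t=1}^rv_t\,y(\sigma^{i\to t}),
\]
where $\sigma^{i\to t}$ is $\sigma$ with its $i$-th digit set to $t$. The array $Vy$ does not depend on $\sigma_i$. By \eqref{eq:syn},
\[
Vw_i=Y_{i,f}+\sum_{x\in\cL}(vP)_xY_{i,x},
\]
so it is enough to recover $Vw_i$.

For each $\sigma$, the vector $(Vw_1(\sigma),\dots,Vw_n(\sigma))$ is a codeword of $\mathcal{C}_0$. Let $R_j$ be the $\beta_0\times\alpha_0$ matrix that helper $j\in\cH$ applies when $\mathcal{C}_0$ repairs position $i$. Cluster $j$ must send the array $R_jVw_j$, which has $r^{n-1}\beta_0$ symbols. Since $j\ne i$, \eqref{eq:syn} gives
\[
R_j(Vw_j)(\sigma)=\sum_{x=1}^mP_{\sigma_j,x}\,R_j(VY_{j,x})(\sigma).
\]
Node $x$ of cluster $j$ sends the array $R_jVY_{j,x}$ to its compute unit. This array depends on neither $\sigma_i$ nor $\sigma_j$, so it has $r^{n-2}\beta_0=\beta/r$ symbols.
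\end{proof}

\section{Intra-Cluster Bandwidth for Optimal Codes}\label{sec:intra}

We now determine the intra-cluster budgets under which the file size $B^*$ can be attained, first with functional repair and then with exact repair.

\subsection{Functional Repair}

When the local helpers send enough data, the capacity has a simple form for every $\gamma'$.

\begin{thm}\label{thm:simple}
Let $\ell'=m$, and suppose that $\ell=0$ or $\gamma\ge\alpha-(d-k+1)^+b$. Then
\begin{equation}\label{eq:simple}
C=\ell k\alpha+r\sum_{i=0}^{\kappa-1}\min\big\{\alpha,\ (d-k+1)^+b+i\min\{\beta,r\gamma'\}\big\}.
\end{equation}
\end{thm}
\begin{proof}
Put $\delta_b=\alpha-(N-\kappa)b$ and $\tilde\beta=\min\{\beta,r\gamma'\}$, and note that $N-\kappa=(d-k+1)^+$. In \eqref{eq:full},
\[
\varphi_\kappa(u)=m\alpha-\sum_{v=1}^u\big[\delta_b-\gamma(v-r)^+\big].
\]
By hypothesis, the summands with $v>r$ are not positive. Since $\pi$ is nondecreasing, we may restrict $\mathbf{u}$ to $\{0,\dots,r\}^\kappa$. There $\Phi_\kappa$ is concave in each entry, so it has a minimizer in $\{0,r\}^\kappa$.

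We have $\pi(r,r)=r\tilde\beta$. With $t$ entries equal to $r$, the value of $\Phi_\kappa$ is therefore $\kappa m\alpha-r\sum_{i=0}^{t-1}(\delta_b-i\tilde\beta)$. The minimum over $t$ is
\[
\kappa m\alpha-r\sum_{i=0}^{\kappa-1}(\delta_b-i\tilde\beta)^+ .
\]
If $k>\kappa$, then $\delta_b=\alpha$ and hence $\Theta=\ell\alpha$. Substituting in \eqref{eq:full} gives \eqref{eq:simple}.
\end{proof}

\emph{Remark.} If $\ell'=m$ and $\alpha\le db$, the case $k=1$ of \eqref{eq:simple} shows that $D(m\mathbf{e}_i)=m\alpha$. In particular $D\ge m\alpha$ for every $k$. By \eqref{eq:inv}, each cluster of Construction \ref{con:func} then holds $m\alpha$ independent symbols, as is assumed in \cite{PAM}.

\begin{thm}\label{thm:region}
Let $k\ge2$, $d\ge1$, $\beta>0$ and $\delta=\alpha-(d-k+1)^+\beta>0$, and let $\gamma'_*$ be as in \eqref{eq:gprime}. Then $C=B^*$ if and only if
\[
\ell'=m,\qquad\gamma'\ge\gamma'_*,\qquad\text{and}\qquad(\ell=0\ \text{ or }\ \gamma\ge\delta).
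\]
\end{thm}
\begin{proof}
Write $K(0,0,k)$ as a sum over $i\in[k]$ and $0\le x<m$. The term $(i,x)$ is at most $\alpha$ for $x<\ell$, and at most $\min\{\alpha,(N-i)^+\beta\}$ for $x\ge\ell$. These bounds add up to $B^*$. So $C=B^*$ forces equality in every term, with three consequences.
\begin{itemize}
\item If $\ell'<m$, the term $(1,m-1)$ is at most $(d-k+1)^+\beta<\min\{\alpha,d\beta\}$. Hence $\ell'=m$.
\item If $d\ge k$, the term $(k,m-1)$ gives $b=\beta$, that is, $\gamma'\ge\beta/m$. So $(d-k+1)^+b=(d-k+1)^+\beta$ for every $d$.
\item If $\ell\ge1$, the term $(k,\ell-1)$ then gives $\gamma\ge\delta$.
\end{itemize}
Assume these three conditions. Then Theorem \ref{thm:simple} applies, and $B^*$ is the right side of \eqref{eq:simple} with $\tilde\beta=\min\{\beta,r\gamma'\}$ replaced by $\beta$. So $C=B^*$ if and only if $\min\{\delta,i\tilde\beta\}=\min\{\delta,i\beta\}$ for $1\le i\le\kappa-1$. Since $\kappa\ge2$, this is equivalent to $r\gamma'\ge\min\{\beta,\delta\}$.
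\end{proof}

The hypothesis $\delta>0$ excludes the MSR point, which behaves differently. There, for $\ell'=m$, Theorem \ref{thm:simple} and the term $(k,m-1)$ show that $C=B^*$ if and only if $\gamma'\ge\beta/m$, whatever the value of $\gamma$. Moreover, $\ell'<m$ can suffice. For example, let $\ell=0$ and $\gamma'\ge\beta$. Corollary \ref{cor:two} then gives $C=\min\{km\alpha,\ \ell'(d+k)\alpha/2\}$.

\subsection{Exact Repair}

At the MBR point with $d\ge k$, functional repair needs only $\gamma=(k-1)\beta$. The next theorem shows that exact repair needs $\gamma=d\beta$, and that a shortfall in $\gamma$ causes a proportional loss in file size.

\begin{thm}\label{thm:mbr}
Let $d\ge k\ge2$, $\ell\ge1$ and $\alpha=d\beta$. Every exact-repair code satisfies
\[
B\le B^*-\frac{\alpha-\gamma}{3(d+1)} .
\]
\end{thm}
\begin{proof}
Put $\epsilon=B^*-B$. Order any $k$ clusters, and the nodes within each, and expand $B$ by the chain rule. The $x$-th node of the $i$-th cluster contributes at most $\alpha$ if $x\le\ell$. If $x>\ell$, it contributes at most $(d-i+1)\beta$, because it can be repaired with the earlier nodes and clusters among its helpers. These bounds add up to $B^*$. So $\epsilon\ge0$, and any partial sum of the terms is within $\epsilon$ of its bound.

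Fix a set $U$ of $\ell+1$ nodes in one cluster, with contents $Y_U$. Let $W_j$ be the content of another cluster $j$. Placing $U$ at the start of the order, or immediately after cluster $j$, gives
\[
H(Y_U)\ge(\ell+1)\alpha-\epsilon,\qquad H(Y_U\mid W_j)\ge(\ell+1)\alpha-\beta-\epsilon .
\]
Therefore, for all $f\in U$,
\begin{equation}\label{eq:tight}
H(Y_f\mid Y_{U\setminus f})\ge\alpha-\epsilon,\qquad I(Y_U;W_j)\le\beta+\epsilon .
\end{equation}

Fix $\cH$. Let $T^f$ and $Z^f=(Z^f_j)_{j\in\cH}$ be the local and remote messages that repair $f$ when $\cL=U\setminus f$. Together they determine $Y_f$. Also $H(Z^f)\le d\beta=\alpha$, and $H(Y_f\mid T^f)\ge\alpha-\epsilon$ by \eqref{eq:tight}. Hence $H(Z^f)\ge\alpha-\epsilon$ and
\begin{equation}\label{eq:Zf}
H(Z^f\mid Y_U)\le H(Z^f\mid T^f,Y_f)=H(Z^f\mid T^f)-H(Y_f\mid T^f)\le\epsilon .
\end{equation}

Take distinct $e,f\in U$. Both $Z^e_j$ and $Z^f_j$ are functions of $W_j$, so
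\[
H(Z^e_j,Z^f_j)\le I(W_j;Y_U)+H(Z^e_j,Z^f_j\mid Y_U)\le\beta+3\epsilon .
\]
It follows that
\begin{equation}\label{eq:Ze}
H(Z^e\mid Z^f)\le\sum_{j\in\cH}\big[H(Z^e_j,Z^f_j)-H(Z^f_j)\big]\le d(\beta+3\epsilon)-(\alpha-\epsilon)=(3d+1)\epsilon .
\end{equation}
Thus the two repairs use almost the same remote data.

Let $T$ be the part of $T^f$ sent by node $e$. The pair $(Y_{U\setminus e},T)$ determines $(T^f,Y_f)$, and the pair $(Y_{U\setminus e},Z^e)$ determines $Y_e$. By \eqref{eq:tight}--\eqref{eq:Ze},
\[
\alpha-\epsilon\le H(Y_e\mid Y_{U\setminus e})\le H(T)+H(Z^f\mid T^f,Y_f)+H(Z^e\mid Z^f)\le\gamma+(3d+2)\epsilon .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:exactpoints}
Let $k\ge2$, $d\ge1$ and $\beta>0$.
\begin{enumerate}
\item If $\alpha=d\beta$, then $\Cex=B^*$ if and only if $\ell'=m$, $\gamma'\ge\beta/r$, and either $\ell=0$ or $\gamma\ge\alpha$.
\item If $d\ge k$, $\alpha=(d-k+1)\beta$ and $\ell'=m$, then $\Cex=B^*$ if and only if $\gamma'\ge\beta/m$.
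\end{enumerate}
\end{cor}
\begin{proof}
Formula \eqref{eq:main} is homogeneous in the four budgets, so $\Cex\le C\le B^*$.

In the first case $\delta\ge\beta$, so $\gamma'_*=\beta/r$. Necessity follows from Theorem \ref{thm:region}, together with Theorem \ref{thm:mbr} when $d\ge k$. (For $d<k$ we already have $\delta=\alpha$.) For sufficiency, apply Theorem \ref{thm:lift} to the product-matrix code of \cite{pm}. This is a linear code with $\alpha_0=d$, $\beta_0=1$ and $B_0=\sum_{i=0}^{k-1}(d-i)^+$, and it exists for all $d\le n-1$.

In the second case, necessity follows from the discussion after Theorem \ref{thm:region}. For sufficiency, ignore the local helpers and apply Theorem \ref{thm:lift} with $\ell=0$ to the MSR code of \cite{yebarg}. This is a linear code with $\alpha_0=(d-k+1)\beta_0$ and $B_0=k\alpha_0$, and it exists for all $k\le d\le n-1$ over a large enough field.
\end{proof}

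\section{File Size Under Exact Repair}\label{sec:exact}

In this section we find the exact-repair trade-off for $d\le k$. Conditioning on $\ell$ nodes of each of $d+1$ clusters produces a classical code, at a cost of $(d+1)\ell\alpha$. This is enough when $d<k$, but for $d=k$ it loses $\ell\alpha$. The following lemma removes the loss.

The case $\lambda=0$ of the lemma, the ordered repair bound and the conditional copies are all from \cite{tian}, which builds on \cite{duursma}. We add the side information $L_j$. We also observe that each conditioning eliminates one variable, so that the charge for the side information falls at every stage of the induction.

\begin{lem}\label{lem:copy}
Let $W=(W_1,\dots,W_N)$ be finitely valued random variables, each of which is a function of the others. For $i\neq j$, let $S_{ij}$ be a function of $W_i$. Let $L_j$ be a function of $W_j$ taking at most $q^\lambda$ values. Suppose that each $W_j$ is a function of $L_j$ and $(S_{ij})_{i\ne j}$. Then for $1\le t\le N-1$,
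\[
\binom{t+1}{2}H(W)\le\binom t2\sum_iH(W_i)+\sum_{i<j}H(S_{ij})+\lambda\sum_{a=1}^t(N-a).
\]
\end{lem}
\begin{proof}
Write $M=H(W)$, $A=\sum_iH(W_i)$, $G=\sum_{i<j}H(S_{ij})$ and $W_{>i}=(W_{i+1},\dots,W_N)$. By hypothesis $H(W_1\mid W_{>1})=0$. For $j\ge2$,
\[
H(W_j\mid W_{>j})\le\lambda+I(W_j;S_{1j},\dots,S_{j-1,j}\mid W_{>j})\le\lambda+\sum_{i<j}\big[H(S_{ij})-H(S_{ij}\mid W_{>i})\big].
\]
For the second inequality, expand the mutual information in decreasing order of $i$, and note that $W_{>i}$ determines $W_j$, $W_{>j}$ and $S_{i+1,j},\dots,S_{j-1,j}$. Summing over $j$ gives
\begin{equation}\label{eq:ordered}
M+\sum_{i<j}H(S_{ij}\mid W_{>i})\le G+(N-1)\lambda .
\end{equation}
This proves the case $t=1$.

For $t\ge2$ we use induction on $t$, for all $N$ at once. Given $W$, draw $Q_1,\dots,Q_N$ independently, where $Q_i$ has the conditional law of $W_{>i}$ given $W_i$. Then $(W_i,Q_i)$ has the same law as $(W_i,W_{>i})$. With $Q=(Q_1,\dots,Q_N)$,
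\begin{align*}
\sum_iH(W_i\mid Q)&\le\sum_iH(W_i\mid W_{>i})=M,\\
H(W\mid Q)&=M-I(W;Q)\ge M-\sum_iI(W_i;Q_i)=2M-A,\\
\sum_{i<j}H(S_{ij}\mid Q)&\le\sum_{i<j}H(S_{ij}\mid W_{>i})\le G-M+(N-1)\lambda .
\end{align*}
The second line uses $H(Q\mid W)=\sum_iH(Q_i\mid W_i)$, and the third uses \eqref{eq:ordered}.

Moreover, $H(W_1\mid Q)\le H(W_1\mid W_{>1})=0$. So, given any value of $Q$, the variable $W_1$ and its messages are constant. The $N-1$ variables $W_2,\dots,W_N$ then satisfy the hypotheses of the lemma. Apply the case $t-1$ to them and average over $Q$. The three estimates above give
\[
\binom t2(2M-A)\le\binom{t-1}2M+G-M+(N-1)\lambda+\lambda\sum_{a=2}^t(N-a).
\]
The claim follows, since $2\binom t2-\binom{t-1}2+1=\binom{t+1}2$.
\end{proof}

\begin{thm}\label{thm:exact}
Let $1\le d\le k$, and let $\Bcl$ be as in \eqref{eq:Bcl}. Every exact-repair code satisfies
\[
B\le\ell k\alpha+r\Bcl(\alpha,\beta).
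\]
If $\ell'=m$, $\gamma\ge\alpha$ and $\gamma'\ge\beta/r$, then $\Cex$ equals this bound.
\end{thm}
\begin{proof}
We begin with the bound. For $i\in[N]$, let $W_i$ be the content of cluster $i$, and let $L_i$ be the content of its first $\ell$ nodes. Repair each of the last $r$ nodes of cluster $j$ from $L_j$ and the clusters $[N]\setminus\{j\}$. Let $S_{ij}$ collect the $r$ messages that cluster $i$ sends for these repairs. It has at most $r\beta$ symbols.

Suppose $d=k$. Data collection makes each $W_j$ a function of the others, and $H(W)=B$. Apply Lemma \ref{lem:copy} with $\lambda=\ell\alpha$ and $H(W_i)\le r\alpha+\lambda$. The total coefficient of $\lambda$ is
\[
\binom t2N+tN-\binom{t+1}2=\binom{t+1}2k .
\]
Hence
\[
\binom{t+1}2(B-\ell k\alpha)\le r\Big[\binom t2N\alpha+\binom N2\beta\Big],\qquad 1\le t\le d .
\]
Together with $B\le km\alpha$, this is the stated bound.

Suppose $d<k$, and condition on any value of $(L_1,\dots,L_N)$. Each $W_j$ is now a function of its incoming messages, and has entropy at most $r\alpha$. So Lemma \ref{lem:copy} applies with $\lambda=0$, and the entropy of $W$ is also at most $dr\alpha$. Averaging gives $H(W\mid L_1,\dots,L_N)\le r\Bcl(\alpha,\beta)$. Each of the clusters $N+1,\dots,k$ is determined by $W$ and its own first $\ell$ nodes. Therefore
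\[
B\le N\ell\alpha+r\Bcl(\alpha,\beta)+(k-N)\ell\alpha,
\]
which is again the stated bound.

For achievability we use the determinant codes of \cite{det}. For each $t\in[d]$ and $n>d$, over a large enough field, there is a linear classical exact-repair code whose file is recoverable from any $d$ nodes, with
\[
\frac{\beta_0}{\alpha_0}=\frac td,\qquad\frac{B_0}{\alpha_0}=\frac{t(d+1)}{t+1}.
\]
The zero code has these parameters for $t=0$. The $t$-th expression in \eqref{eq:Bcl} is linear in $(\alpha,\beta)$, and equals $B_0$ for both code $t-1$ and code $t$. If $(t-1)/d\le\beta/\alpha\le t/d$, apply Theorem \ref{thm:lift} to these two codes and space-share the results. This attains the bound. If $\beta\ge\alpha$, code $d$ alone gives $\ell k\alpha+rd\alpha$.
\end{proof}

\section{Conclusions}\label{sec:con}

We have determined the functional-repair capacity of the clustered storage model of \cite{PAM} for all values of its parameters, and have attained it over a fixed field with no limit on the number of repairs. The intra-cluster bounds of \cite{PAM} can all be met at once under functional repair. Under exact repair at the MBR point with $d\ge k\ge2$ and $\ell\ge1$, the bound for remote helper nodes can be met and the bound for local helpers cannot. For $d\le k$, we have also found the entire exact-repair trade-off between storage and inter-cluster bandwidth.

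Two exact-repair questions are not settled here. The first is the trade-off at interior points for $d>k$, which contains the open classical problem as the case $m=1$. Theorem \ref{thm:lift} turns any linear classical code into a lower bound for it, but we have no matching converse. The second is the value of $\Cex$ under general intra-cluster budgets. In particular, Theorem \ref{thm:mbr} shows that there is a loss when $\gamma<\alpha$, but we do not claim that its constant is best possible.

\end{document}
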